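\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\vol}{\mathrm{vol}}

\title{Uplifting non-Abelian $AdS_6$ black holes\\ to type II supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that massive type IIA supergravity on a hemisphere has a consistent truncation to $F(4)$ gauged supergravity with three vector multiplets and gauge group $SO(4)$. We give the uplift formula for all bosonic fields, including the thirteen scalars. We then construct supersymmetric $AdS_6$ black holes carrying non-Abelian flavor instantons, prove that the full interpolating solutions exist, uplift them and calculate their entropy. In type IIB supergravity, we solve the conditions of Malek, Samtleben and Vall Camell for keeping vector multiplets. The non-Abelian condition has no solution, even locally. The Abelian one forces a quadratic relation between the two holomorphic functions, and so excludes every five-brane web solution.
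\end{abstract}

\tableofcontents

\section{Introduction and conclusions}

Five-dimensional superconformal field theories have two kinds of supergravity duals. Massive type IIA supergravity has the Brandhuber-Oz solution \cite{BO}, which is locally unique \cite{Passias}. Type IIB supergravity has a family labelled by two holomorphic functions, which includes the duals of five-brane webs \cite{DGU}. Pure $F(4)$ gauged supergravity \cite{Romans} is a consistent truncation around all of them \cite{CLP,HLM,MSV1}.

Suh \cite{Suh} used these truncations to uplift the supersymmetric black holes of \cite{Suh1} on the Brandhuber-Oz solution and on its non-Abelian T-dual. In the first case he recovered from ten dimensions the entropy counted in \cite{HYZ}. Uplifts of the pure theory on five-brane backgrounds were studied in \cite{FHU,LN}.

Black holes with flavor charges require vector multiplets \cite{DFV}. They have been found with Abelian gauge fields \cite{HHPZ,Suh2}, and in theories with gauge groups $SU(2)\times SU(2)$ \cite{Suh2,K1} and $ISO(3)\times U(1)$ \cite{K2}. Their ten-dimensional origin is only partly understood. In massive type IIA supergravity there are uplifts for a sector of four scalars \cite{CGLP} and for the $U(1)^2$ theory with two scalars \cite{FM,CKKLS,FFM}. The most recent uplifts from the $SU(2)\times SU(2)$ theory still go through this Abelian subsector \cite{NK}. In type IIB supergravity, Malek, Samtleben and Vall Camell \cite{MSV} reduced the problem to differential conditions on the holomorphic functions. They left open the general solution of these conditions and the existence of globally regular examples.

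In this paper we obtain the following results.
\begin{itemize}
\item[i)] Every solution of $F(4)$ gauged supergravity with three vector multiplets, gauge group $SU(2)\times SU(2)$ and couplings $g_1=g_2=3m$ uplifts to massive type IIA supergravity. The gauge group is the full isometry group of the hemisphere. The formula is \eqref{met}--\eqref{G4}. Among the half-maximal truncations of \cite{Malek,MSV}, this one contains every other that is smooth on the hemisphere.
\item[ii)] There are supersymmetric static black holes, asymptotic to the Brandhuber-Oz solution, with an instanton in the flavor $SU(2)$. In particular there is one for every closed oriented real hyperbolic four-manifold and every closed complex hyperbolic surface. Their entropy is \eqref{S}. The massive type IIA black holes of \cite{Suh} with equal radii for the two Riemann surfaces are a special case without instanton. We prove that the flows exist, whereas the earlier ones were found numerically.
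\item[iii)] A type IIB vacuum locally admits one of the truncations with vector multiplets of \cite{MSV} if and only if, in some $SL(2,\mathbb R)$ frame, one holomorphic function is a polynomial of degree at most two in the other. The $ISO(3)$ and $ISO(3)\times U(1)$ truncations never occur. No vacuum with a five-brane pole admits a vector multiplet.
\end{itemize}

For i) we verify the hypotheses of the criterion of Malek \cite{Malek,MSV}, which is stated in section 2.1. Consistency follows from that criterion, and we do not substitute the ansatz into the Einstein equations separately. The negative statements in i) and iii) concern truncations of this type. The twists in ii) are modelled on those for M5-branes on special Lagrangian and complex Lagrangian four-cycles \cite{GKW}. The new entropies are predictions, which we have not derived from field theory.

Section 2 treats massive type IIA supergravity and section 3 treats type IIB supergravity. The uplift formula is derived in appendix A.

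\section{Non-Abelian $AdS_6$ black holes of massive type IIA supergravity}

\subsection{Massive type IIA from $SO(4)$ gauged supergravity}

We first recall the $SO(5,5)$ generalized geometry of massive type IIA supergravity on a four-manifold \cite{CGI,CFPSW}. We work in string frame, with $dF_{(p+2)}=H_{(3)}\wedge F_{(p)}$ and $F_{(6)}=-*F_{(4)}$.

A generalized vector $V=(v,\lambda,\omega)$ in the $\mathbf{16}$ consists of a vector, a one-form and an even form $\omega=\omega_0+\omega_2+\omega_4$. A tensor $Q=(a,c,b)$ in the $\mathbf{10}$ consists of a function, an odd form $c=c_1+c_3$ and a four-form. Put $\Gamma_V=\iota_v+\lambda\wedge$. The symmetric products are defined by polarizing
\begin{gather}
\langle\omega,\omega\rangle=2\omega_0\omega_4-\omega_2\wedge\omega_2\,,\qquad \langle c,c\rangle=2c_1\wedge c_3\,,\notag\\
V\wedge V=\big(\iota_v\lambda,\ \Gamma_V\omega,\ \tfrac12\langle\omega,\omega\rangle\big)\,,\qquad Q\wedge Q=2ab-\langle c,c\rangle\,.
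\end{gather}
Let $\mathring F$ be the sum of the Romans mass and a reference four-form flux, and put $\Theta_V=d\omega-\Gamma_V\mathring F$. The derivatives are
\begin{align}
\LL_VV'&=\big([v,v'],\ L_v\lambda'-\iota_{v'}d\lambda,\ L_v\omega'+d\lambda\wedge\omega'-\Gamma_{V'}\Theta_V\big)\,,\notag\\
\LL_VQ&=\big(L_va,\ L_vc+d\lambda\wedge c-a\Theta_V,\ L_vb-\langle c,\Theta_V\rangle\big)\,,\notag\\
\mathbf dQ&=\big(0,\ da,\ dc+a\mathring F\big)\,.\label{lie}
\end{align}
They obey $\LL_VV=\mathbf d(V\wedge V)$ and $\LL_{\mathbf dQ}=0$.

We use the following criterion, from section 5 of \cite{Malek} and section 4 of \cite{MSV}. Suppose that $4+n$ generalized vectors $J_A$, and two tensors $K$ and $\hat K$, satisfy
\begin{gather}
J_A\wedge J_B=\eta_{AB}K\,,\qquad \hat K\wedge\hat K=0\,,\qquad K\wedge\hat K>0\,,\label{alg}\\
\LL_{J_A}J_B=f_{AB}{}^CJ_C\,,\qquad \LL_{J_A}\hat K=0\,,\qquad \mathbf d\hat K=f^AJ_A\,.\label{dif}
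\end{gather}
Here $\eta_{AB}$ is constant of signature $(4,n)$, $f_{ABC}$ is constant and totally antisymmetric, and $f^A$ is constant. Then expanding the fields in these tensors gives a consistent supersymmetric truncation to half-maximal supergravity in six dimensions with $n$ vector multiplets. Its structure constants are $f_{AB}{}^C$ and its two-form mass parameter is $f^A$. The Romans mass enters only through the derivatives \eqref{lie} \cite{CGI,CFPSW}, and this is how the criterion is applied to massive type IIA supergravity in \cite{MSV}.

We now solve \eqref{alg} and \eqref{dif} with $n=3$. Describe the hemisphere by the unit ball with coordinates $y^i$, $i=1,\ldots,4$, and define
\begin{equation}
\mu=\sqrt{1-y\cdot y}\,,\qquad z=\mu^{2/3}\,,\qquad \varepsilon=d^4y\,,\qquad\text{so that}\quad y\cdot dy=-\tfrac32z^2dz\,.
\end{equation}
For an antisymmetric matrix $\Lambda\in\mathfrak{so}(4)$, put
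\begin{equation}
v_\Lambda=\Lambda_{ij}y^j\partial_i\,,\quad \tilde\Lambda_{ij}=\tfrac12\epsilon_{ijkl}\Lambda_{kl}\,,\quad \hat\Lambda=\tfrac12\tilde\Lambda_{ij}dy^i\wedge dy^j\,,\quad \Pf\Lambda=\tfrac14\Lambda_{ij}\tilde\Lambda_{ij}\,.
\end{equation}
By rotating $\Lambda$ to block diagonal form, one finds
\begin{equation}\label{ids}
\iota_{v_\Lambda}\hat\Lambda=\Pf\Lambda\;y\cdot dy\,,\qquad \hat\Lambda\wedge\hat\Lambda=2\Pf\Lambda\;\varepsilon\,,\qquad y\cdot dy\wedge\hat\Lambda=\iota_{v_\Lambda}\varepsilon\,.
\end{equation}
We take $\mathring F=\frac23(1+z^{-4}\varepsilon)$ and
\begin{align}
J_\Lambda&=\big(v_\Lambda,\ 0,\ z^{-1}\hat\Lambda\big)\,, & J_0&=\big(0,\ \tfrac32dz,\ z+z^{-3}\varepsilon\big)\,,\notag\\
K&=\big(0,\ \tfrac32z\,dz,\ z^{-2}\varepsilon\big)\,, & \hat K&=(z,0,0)\,.\label{str}
\end{align}
These tensors are smooth on the open ball. Its boundary is the usual O8-plane singularity.

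The first two identities in \eqref{ids} give $J_\Lambda\wedge J_\Lambda$. The third gives $z^{-3}\iota_{v_\Lambda}\varepsilon+\frac32z^{-1}dz\wedge\hat\Lambda=0$, which is the only non-trivial component of $J_0\wedge J_\Lambda$. Altogether,
\begin{equation}
J_\Lambda\wedge J_\Lambda=-\Pf\Lambda\;K\,,\qquad J_0\wedge J_0=K\,,\qquad J_0\wedge J_\Lambda=0\,,\qquad K\wedge\hat K=z^{-1}\varepsilon\,,
\end{equation}
and $\hat K$ is null. The Pfaffian has signature $(3,3)$, so \eqref{alg} holds with $n=3$.

The third identity in \eqref{ids} also gives
\begin{equation}
\Theta_{J_\Lambda}=d(z^{-1}\hat\Lambda)-\tfrac23z^{-4}\iota_{v_\Lambda}\varepsilon=0\,.
\end{equation}
Hence $\LL_{J_\Lambda}$ is the ordinary Lie derivative along a rotation. Moreover $J_0=\frac32\mathbf d\hat K$, so $\LL_{J_0}=0$. Since \eqref{str} is rotation covariant, we obtain
\begin{equation}
\LL_{J_\Lambda}J_{\Lambda'}=-J_{[\Lambda,\Lambda']}\,,\qquad \LL_{J_\Lambda}J_0=0\,,\qquad \LL_{J_A}\hat K=0\,,\qquad \mathbf d\hat K=\tfrac23J_0\,.
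\end{equation}
The Pfaffian is $SO(4)$ invariant, so $f_{ABC}$ is totally antisymmetric. This proves \eqref{dif}, and hence the consistency of the truncation.

The matrices with $\tilde\Lambda=-\Lambda$ have positive norm and generate the R-symmetry $SU(2)_R$. Those with $\tilde\Lambda=\Lambda$ generate the mesonic flavor symmetry $SU(2)_M$, gauged by the three vector multiplets. The two couplings have equal magnitude. The theory is therefore that of \cite{DFV} with $g_1=g_2$. For $g_2>g_1$ it would have a second supersymmetric $AdS_6$ vacuum \cite{K0}. That vacuum is absent at $g_1=g_2$, in agreement with \cite{Passias}.

This truncation cannot be enlarged. The solutions of $V\wedge V=\pm K$ span a bundle of rank eight (see appendix A). A frame for it is given by the seven $J_A$ and
\begin{equation}
\bar J=\big(0,\ \tfrac32dz,\ -z+z^{-3}\varepsilon\big)\,,\qquad \bar J\wedge\bar J=-K\,,\qquad \LL_{\bar J}\hat K=(0,\,2z\,dz,\,0)\neq0\,.
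\end{equation}
Let $J_u$ denote $J_0$ and the three $SU(2)_R$ generators. Together with $\hat K$ they define the vacuum. Consider any extension of $(J_u,\hat K)$ that solves \eqref{alg} and \eqref{dif} and is smooth on the ball, and let $V$ be one of its additional vectors. Then $V=J_{\Lambda(y)}+\psi(y)\bar J$, with $\Lambda(y)$ self-dual.

The $SU(2)_R$ generators act only on the coefficients $\Lambda(y)$ and $\psi(y)$, so $\LL_{J_u}V$ vanishes at $y=0$. By \eqref{dif} it is a constant combination of pointwise independent vectors, so it vanishes everywhere. Since $V\wedge J_u=0$, we also have $\LL_VJ_u=0$. Together with $\LL_V\hat K=0$, this says that $V$ generates a symmetry of the vacuum. Its vector part is then a rotation, so $\Lambda$ is constant. The norm of $V$ makes $\psi$ constant, and $\LL_V\hat K=0$ gives $\psi=0$. Thus $V$ already belongs to \eqref{str}.

\subsection{The uplift formula}

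The six-dimensional fields are the metric, an $SO(4)$ gauge field $A$ with $F=dA+A\wedge A$, a two-form $B$, a dilaton $X$, and twelve scalars in $SO(4,3)/(SO(4)\times SO(3))$. The vector field associated with $J_0$ has been absorbed into $B$. We describe the twelve scalars by a positive symmetric matrix $M$ and an antisymmetric matrix $Y$, subject to
\begin{equation}\label{con}
\delta\,Y=M\tilde YM\,,\qquad \delta+\Pf Y=1\,,\qquad \delta\equiv\sqrt{\det M}\,.
\end{equation}
From now on $dy$ is replaced by $Dy=dy+Ay$, also in $\varepsilon$, $\hat F$ and $\hat Y$. Define
\begin{equation}
\Delta=\mu^2+X^4\,y\cdot My\,,\qquad \tilde\Delta=\mu^2+\frac{X^4}{\delta}\,y\cdot My\,,\qquad \vartheta=(M^{-1}Yy)\cdot Dy\,,
\end{equation}
and
\begin{equation}\label{pots}
\mathcal B=-\frac1\Delta\Big(z\hat Y-\frac32\delta X^4\,\vartheta\wedge dz\Big)\,,\qquad C_1=\frac{zX^4}{\tilde\Delta}\vartheta\,,\qquad C_3=-\frac{X^4}{\delta z\tilde\Delta}\,\iota_{My}\varepsilon\,.
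\end{equation}
As shown in appendix A, the ten-dimensional fields are
\begin{align}
ds^2&=\frac{\tilde\Delta^{1/2}}{\mu^{1/3}}\left[\frac{ds_6^2}{X^2}+\frac{\delta}{\Delta}\Big(M^{-1}_{ij}Dy^iDy^j+X^4d\mu^2-\frac{X^4}{\tilde\Delta}\vartheta^2\Big)\right],\label{met}\\
e^{2\Phi}&=\frac{\delta\,\tilde\Delta^{3/2}}{\mu^{5/3}X^4\Delta}\,,\qquad H_{(3)}=d(zB+\mathcal B)\,,\\
F_{(0)}&=\tfrac23\,,\qquad F_{(2)}=\tfrac23(zB+\mathcal B)+dC_1\,,\\
F_{(4)}&=\mathcal G+dC_3-d(zB)\wedge C_1+\mathcal B\wedge\big(\tfrac23zB+\tfrac13\mathcal B+dC_1\big)\,,
\end{align}
where
\begin{align}
\mathcal G&=\tfrac23z^{-4}\varepsilon-z^{-1}\hat F-\tfrac32zX^4*_6dB\wedge dz+z^2\,\mathsf G\,,\notag\\
\mathsf G&=\frac{1}{\delta X^2}*_6\Big(\tfrac23(2-\delta)B+\tfrac12\tilde Y_{ij}F_{ij}\Big)\,.\label{G4}
\end{align}

Set $M=1$, $Y=0$ and $\mu=\sin\xi$, and keep only the $SU(2)_R$ gauge field. The metric, the dilaton and the $B$-dependent fluxes then become those of \cite{CLP} with $g=\sqrt2$, including the sign correction made in \cite{Suh}. This fixes the normalization of the six-dimensional fields. The Brandhuber-Oz solution lies at $X=1$. It has $AdS_6$ radius $3/2$ and $F_{(4)}=-\frac{10}3z^{-1}\varepsilon$.

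As a check with all fields present, consider $dF_{(4)}=H_{(3)}\wedge F_{(2)}$. It is equivalent to $d\mathcal G=\frac13d(z^2B\wedge B)$. By \eqref{ids} and $D^2y=Fy$, the first two terms of $\mathcal G$ have derivative $\frac32z\,dz\wedge\Pf F$. All dependence on $y$ therefore factors out, leaving
\begin{equation}\label{Beq}
d(X^4*_6dB)=\Pf F+\tfrac43\mathsf G-\tfrac49B\wedge B
\end{equation}
and its exterior derivative. This is the six-dimensional two-form equation.

\subsection{Supersymmetric $AdS_6$ black holes with instantons}

At $M=1$ and $Y=0$ the six-dimensional Lagrangian is
\begin{align}
\mathcal L={}&\Big(R-\mathcal V-4|d\varphi|^2-\tfrac14X^{-2}\textstyle\sum_{i,j}|F_{ij}|^2-\tfrac12X^4|dB|^2-\tfrac49X^{-2}|B|^2\Big)*_61\notag\\
&-B\wedge\Pf F+\tfrac4{27}B\wedge B\wedge B\,,\label{lag}
\end{align}
where $X=e^\varphi$, $\mathcal V=-4X^2-\frac{16}3X^{-2}+\frac49X^{-6}$, and the norm of a $p$-form includes $1/p!$.

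Let $M_4$ be a closed oriented Einstein manifold with $R_{ab}=-g_{ab}$, which is either K\"ahler or has vanishing self-dual Weyl tensor. We take
\begin{equation}
ds_6^2=-e^{2f(r)}dt^2+dr^2+e^{2h(r)}ds^2_{M_4}\,,\qquad \varphi=\varphi(r)\,,\qquad M=1\,,\qquad Y=0\,,
\end{equation}
and an $SO(4)$ connection $A=A^R+A^M$ on $M_4$. The twist identifies $A^R$ with the Levi-Civita connection on self-dual two-forms. Its curvature $F^R$ is self-dual on $M_4$, because $M_4$ is Einstein. We require $F^M$ to be anti-self-dual on $M_4$, with constant norm. Define
\begin{equation}
q=q_R+q_M=\tfrac14\textstyle\sum_{i,j}|F_{ij}|^2_{M_4}\,.
\end{equation}
On self-dual forms the curvature operator has eigenvalues $(-1,0,0)$ in the K\"ahler case, and $(-\frac13,-\frac13,-\frac13)$ in the other case. Hence $q_R=\frac12$ and $q_R=\frac16$, respectively.

The two parts of $F$ have opposite duality both on $M_4$ and in $\mathfrak{so}(4)$. Their contributions to the Pfaffian therefore add, and $\Pf F=-q\,\vol_{M_4}$. Then \eqref{Beq} is solved by a closed $B$ along $dt\wedge dr$, with
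\begin{equation}\label{Bsol}
*_6B=\tfrac98\,q\,X^2\,\vol_{M_4}\,.
\end{equation}

The main examples take $A$ to be the whole Levi-Civita connection of a quotient of $H^4$ or of $\mathbb{C}H^2$. The anti-self-dual Weyl tensor vanishes for both, so $q_M=\frac16$ and
\begin{equation}\label{ex}
q=\tfrac13\quad\text{for }H^4/\Gamma\,,\qquad q=\tfrac23\quad\text{for }\mathbb CH^2/\Gamma\,.
\end{equation}
Here $A^M$ is non-Abelian, so these solutions lie outside both the pure theory and the $U(1)^2$ theory. They also differ from the diagonal twists of \cite{Suh2,K1}, in which $F^R$ and $F^M$ have the same duality on $M_4$.

\subsubsection{The supersymmetry equations}

The Yang-Mills equations hold because $F^R$ and $F^M$ are instantons and $dB=0$. The potential is stationary in the twelve scalars at $M=1$, $Y=0$, since none of them is an $SO(4)$ singlet. Their other sources are the contractions of $F^M$ with $F^R$ and with $B$, and both vanish. The stress tensor of an instanton is pure trace along $M_4$.

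The remaining equations are thus ordinary differential equations. After eliminating $B$ from \eqref{lag}, they follow at zero energy from
\begin{equation}
L=e^{f+4h}\big(8f'h'+12h'^2-4\varphi'^2-U\big)\,,
\end{equation}
where
\begin{equation}
U=\mathcal V+4e^{-2h}+qX^{-2}e^{-4h}+\tfrac9{16}q^2X^2e^{-8h}\,.
\end{equation}
Introduce
\begin{equation}
W=\tfrac12X+\tfrac16X^{-3}-\tfrac14X^{-1}e^{-2h}-\tfrac3{16}qXe^{-4h}\,.
\end{equation}
Comparing monomials gives $20W^2+8W\partial_hW-4(\partial_\varphi W)^2=-U$ for every $q$. Hence
\begin{align}
L={}&e^{f+4h}\big[8(f'-W-\partial_hW)(h'-W)+12(h'-W)^2-4(\varphi'+\partial_\varphi W)^2\big]\notag\\
&+\big(8e^{f+4h}W\big)'\,.
\end{align}
All the field equations, including the zero energy condition, then follow from
\begin{equation}\label{bps}
h'=W\,,\qquad f'=W+\partial_hW\,,\qquad \varphi'=-\partial_\varphi W\,.
\end{equation}

These are also the supersymmetry equations. The twist provides a covariantly constant spinor $\epsilon$ of definite chirality on $M_4$. At $M=1$, $Y=0$ the gaugino variation of \cite{DFV} is proportional to $F^M_{ab}\gamma^{ab}\epsilon$, which vanishes by chirality. The gravitino and dilatino variations are those of the pure theory. They contain $F^R$ only through $F^R_{ab}\gamma^b\epsilon$, which the integrability condition for $\epsilon$ expresses through $R_{ab}\gamma^b\epsilon$. They are linear in $B$. They therefore reduce exactly as for a product of two Riemann surfaces with equal radii, except that \eqref{Bsol} multiplies the two-form terms by $2q$. Making this change in (A.1) of \cite{Suh}, with $g=3m=2\sqrt2$ and an outward proper radial coordinate, gives \eqref{bps}.

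\subsubsection{Existence of the black holes}

We prove that, for every $q>0$, \eqref{bps} has a solution joining an analytic $AdS_2\times M_4$ horizon to an asymptotically locally $AdS_6$ boundary.

Put $\zeta=X^4$, $w=X^2e^{-2h}$ and $dr=X^3d\tau$. Then
\begin{equation}
\dot w=2w\,(\zeta_1(w)-\zeta)\,,\qquad \dot\zeta=2\zeta\,(\zeta_2(w)-\zeta)\,,
\end{equation}
where
\begin{equation}
\zeta_1=\tfrac13+\tfrac38qw^2\,,\qquad \zeta_2=\zeta_1+\tfrac23-\tfrac12w\,.
\end{equation}
The only fixed point with $w,\zeta>0$ is
\begin{equation}\label{hor}
w_*=\tfrac43\,,\qquad \zeta_*=\tfrac13(1+2q)\,,\qquad\text{that is,}\quad e^{4h_*}=\tfrac3{16}(1+2q)\,.
\end{equation}
The Jacobian there is
\begin{equation}
\begin{pmatrix}8q/3&-8/3\\ (2q-1)\zeta_*&-2\zeta_*\end{pmatrix},
\end{equation}
with eigenvalues $2\zeta_*$ and $-\frac43$. The unstable direction has slope $d\zeta/dw=\frac q2-\frac14$, which is smaller than $\zeta_1'(w_*)=q$. The unstable branch with $w<w_*$ therefore enters the region
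\begin{equation}
\mathcal R=\{\,0<w<\tfrac43\,,\ \ \zeta>\zeta_1(w)\,\}\,.
\end{equation}

In $\mathcal R$ we have $\dot w<0$. On its lower boundary $\dot w=0$ and $\dot\zeta>0$, and the line $w=0$ is invariant. The trajectory thus stays in $\mathcal R$. It is bounded, since $\dot\zeta<0$ whenever $\zeta$ exceeds the maximum of $\zeta_2$ on $[0,\frac43]$.

Its limit set is therefore a compact invariant subset of a line $w=w_\infty<\frac43$. If $w_\infty>0$, invariance requires $\zeta=\zeta_1(w_\infty)$, where $\dot\zeta\ne0$, which is impossible. So $w_\infty=0$. On that line $\dot\zeta=2\zeta(1-\zeta)$, and the only compact invariant set with $\zeta\ge\frac13$ is $\zeta=1$. This point has eigenvalues $-\frac43$ and $-2$. Hence $X\to1$ and $f',h'\to\frac23$ exponentially, and the solution is asymptotically locally $AdS_6$ with boundary $\mathbb R\times M_4$.

The other unstable branch stays in the region $w>\frac43$, $\zeta<\zeta_1$, by the same boundary argument. The solution is thus unique up to shifting $r$ and rescaling $t$.

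It remains to examine the horizon. On the unstable manifold of an analytic system, $w$ and $\zeta$ are analytic functions of $\varrho=e^{2\zeta_*\tau}$. Also
\begin{equation}
\dot f=\tfrac12\zeta+\tfrac16+\tfrac14w+\tfrac9{16}qw^2=2\zeta_*+O(\varrho)\,.
\end{equation}
The $(t,r)$ metric is therefore $-\alpha_1\varrho^2dt^2+\alpha_2\,d\varrho^2/\varrho^2$, with $\alpha_1,\alpha_2$ positive and analytic at $\varrho=0$. In ingoing null coordinates all the fields extend analytically through this degenerate horizon. This completes the proof.

\subsubsection{Uplifted solutions}

With $\Delta=\mu^2+X^4(1-\mu^2)$, the black holes uplift to
\begin{align}
ds^2&=\mu^{-1/3}\Big[X^{-2}\Delta^{1/2}ds_6^2+\Delta^{-1/2}\big(Dy\cdot Dy+X^4d\mu^2\big)\Big]\,,\qquad e^{2\Phi}=\frac{\Delta^{1/2}}{\mu^{5/3}X^4}\,,\notag\\
H_{(3)}&=dz\wedge B\,,\qquad F_{(0)}=\tfrac23\,,\qquad F_{(2)}=\tfrac23zB\,,\notag\\
F_{(4)}&=\tfrac23z^{-4}\varepsilon-d\Big(\frac{X^4}{z\Delta}\,\iota_y\varepsilon\Big)-z^{-1}\hat F+\tfrac34\,q\,z^2\,\vol_{M_4}\,.
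\end{align}
For the examples \eqref{ex}, the horizon is the unit ball bundle of the tangent bundle of $M_4$.

\subsection{Holographic entanglement entropy}

As in \cite{Suh}, the entanglement entropy between the two boundaries of $AdS_2$ is the horizon integral $\frac1{4G_N^{(10)}}\int e^{-2\Phi}\sqrt{g_8}$, where $1/4G_N^{(10)}=2/(2\pi)^6$ in string units.

To quantize the fluxes we use the scaling symmetries of the field equations. They multiply $ds^2$ and $H_{(3)}$ by $\ell^2$, $e^\Phi$ by $k$, and $F_{(p)}$ by $\ell^{p-1}/k$. The flux of $F_{(4)}$ through the hemisphere does not depend on $X$, because $X^4\,y\cdot y/\Delta=1+O(z^3)$ at the boundary. We need the integral
\begin{equation}
\int z^{-1}\varepsilon=2\pi^2\int_0^1\mu^{1/3}(1-\mu^2)\,d\mu=\frac{9\pi^2}{10}\,.
\end{equation}
The D8- and D4-brane charges are then
\begin{equation}
8-N_f=2\pi F_{(0)}=\frac{4\pi}{3\ell k}\,,\qquad N=\frac1{(2\pi)^3}\Big|\int F_{(4)}\Big|=\frac{3\ell^3}{8\pi k}\,.
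\end{equation}

By \eqref{warp}, the integrand of the entropy is $\ell^8k^{-2}z^{-1}\varepsilon$ times the six-dimensional area element, for all values of the thirteen scalars. Any black hole of the $SO(4)$ theory with six-dimensional horizon area $\mathcal A_6$ therefore has
\begin{equation}
S=\frac{2}{(2\pi)^6}\,\frac{\ell^8}{k^2}\,\frac{9\pi^2}{10}\,\mathcal A_6=\frac{4\sqrt2\,N^{5/2}}{15\pi\sqrt{8-N_f}}\,\mathcal A_6\,.
\end{equation}
Inserting \eqref{hor}, we obtain
\begin{equation}\label{S}
S=\frac{\sqrt2\,(1+2q)\,\mathrm{Vol}(M_4)}{20\pi}\,\frac{N^{5/2}}{\sqrt{8-N_f}}\,.
\end{equation}

For $\Sigma_{\mathfrak g_1}\times\Sigma_{\mathfrak g_2}$ without instanton, $q=\frac12$ and $\mathrm{Vol}=16\pi^2(\mathfrak g_1-1)(\mathfrak g_2-1)$. The first factor in \eqref{S} becomes $\frac{8\sqrt2\pi}5(\mathfrak g_1-1)(\mathfrak g_2-1)$, which is the result of \cite{Suh}. For the new black holes \eqref{ex}, the volumes are $12\pi^2\chi$ and $6\pi^2\chi$, where $\chi$ is the Euler number. Hence
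\begin{equation}
S_{H^4/\Gamma}=\frac{\sqrt2\,\pi\,\chi\,N^{5/2}}{\sqrt{8-N_f}}\,,\qquad S_{\mathbb CH^2/\Gamma}=\frac{7\sqrt2\,\pi\,\chi\,N^{5/2}}{10\sqrt{8-N_f}}\,.
\end{equation}

\section{Vector multiplets in type IIB supergravity}

\subsection{Type IIB from matter coupled $F(4)$ gauged supergravity}

We recall the conditions of \cite{MSV}. The notation of this section is independent of section 2.

A vacuum $AdS_6\times S^2\times\Sigma$ is specified by an $SL(2,\mathbb R)$ doublet of holomorphic functions $f^\alpha=-p^\alpha+ik^\alpha$ on a connected Riemann surface $\Sigma$. Write $[p,k]=p^1k^2-p^2k^1$. There is also a function $\gamma$, called $r$ in \cite{MSV}, with $d\gamma=-[p,dk]$. In the interior of $\Sigma$ one has $\gamma>0$, and the metric $dp^1dk^2-dp^2dk^1$ is positive definite.

For a phase $g:\Sigma\to U(1)$, define
\begin{equation}
\pi^\alpha=\tfrac12\,g\,\partial f^\alpha\,d\bar z+\text{c.c.}
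\end{equation}
This is the image of $dk^\alpha$ under a reflection of the cotangent plane. It was shown in \cite{MSV} that the vector multiplets form singlets or a triplet of $SU(2)_R$. A singlet exists when $\partial(g\,\partial f^\alpha)$ is real for some $g$, that is, when
\begin{equation}\label{singlet}
d\pi^\alpha=0\,.
\end{equation}
For a triplet, which gives the gauge groups $ISO(3)$ and $ISO(3)\times U(1)$, the phase is fixed and the conditions are
\begin{equation}\label{triplet}
[p,\pi]=\pm[p,dk]\,,\qquad \gamma\,d\pi^\alpha=\pm2p^\alpha\,\pi^1\wedge\pi^2\,.
\end{equation}
We allow all choices of the signs, so that no sign convention matters.

We work locally, in an orthonormal coframe $e^1,e^2$ that diagonalizes the reflection. Using the Cauchy-Riemann equations, we can write
\begin{equation}\label{frame}
dk=E_1e^1+E_2e^2\,,\qquad dp=E_1e^2-E_2e^1\,,\qquad \pi=E_1e^1-E_2e^2\,,
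\end{equation}
where $E_1$ and $E_2$ are real doublets with $[E_1,E_2]=1$. Define one-forms $a,b,c$ by $dE_1=aE_1+bE_2$ and $dE_2=cE_1-aE_2$. They satisfy
\begin{equation}\label{flat}
da=b\wedge c\,,\qquad db=2a\wedge b\,,\qquad dc=-2a\wedge c\,.
\end{equation}
Put $\Omega=e^1\wedge e^2$ and $de^i=n^i\Omega$. For a scalar function $\phi$, write $d\phi=\phi_1e^1+\phi_2e^2$. Then $d^2\phi=0$ reads
\begin{equation}\label{comm}
(\phi_2)_1-(\phi_1)_2+n^1\phi_1+n^2\phi_2=0\,.
\end{equation}

\subsection{Solving the conditions}

\subsubsection{The singlet}

Write $a=ue^1+ve^2$. By \eqref{singlet} and \eqref{frame}, the forms $E_1e^1$, $E_2e^2$ and $E_1e^2-E_2e^1$ are closed. Their components along $E_1$ and $E_2$ give
\begin{equation}
n^1=v\,,\qquad n^2=u\,,\qquad b=2ve^1\,,\qquad c=-2ue^2\,.
\end{equation}
Then \eqref{flat} says that, for some function $w$,
\begin{equation}
u_1=-3u^2\,,\qquad v_2=3v^2\,,\qquad u_2=w+3uv\,,\qquad v_1=w-3uv\,.
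\end{equation}
Applying \eqref{comm} to $u$ and to $v$ gives $w_1=-10uw$ and $w_2=10vw$. With $\eta=-ue^1+ve^2$, we thus have
\begin{equation}
dw=10\,w\,\eta\,,\qquad d\eta=2w\,\Omega\,.
\end{equation}
Hence $0=d^2w=20w^2\Omega$. So $w=0$, and locally $\eta=d\sigma$.

The one-form $e^\sigma(e^1+ie^2)$ is now closed, and we call it $d\zeta$. From \eqref{frame} and the expressions for $a,b,c$, we find
\begin{equation}
\frac{df}{d\zeta}=ie^{-\sigma}(E_1-iE_2)\,,\qquad \frac{d^2f}{d\zeta^2}=2ie^{-2\sigma}(uE_1+vE_2)\,.
\end{equation}
The second derivative is holomorphic and purely imaginary, so it is constant. An $SL(2,\mathbb R)$ rotation sets its first component to zero. Then $f^1$ is a non-constant affine function of $\zeta$, and
\begin{equation}\label{quad}
f^2=c_0+c_1f^1+c_2\,(f^1)^2\,,\qquad c_0,c_1,c_2\in\mathbb C\,.
\end{equation}
This relation extends over $\Sigma$ by analytic continuation. Conversely, given \eqref{quad}, take $z=f^1$ and a constant phase $g$ with $gc_2$ real. Then \eqref{singlet} holds.

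Pairs of a linear and a quadratic function were already singled out in \cite{MSV}, where they give the truncation around the Abelian T-dual of the Brandhuber-Oz solution. The argument above proves that there is no other solution, with no assumption on $g$.

Near a five-brane pole of \cite{DGU}, one has $f^\alpha=Z^\alpha\log(z-z_0)+O(1)$, where $Z$ is a non-zero real charge vector. This is incompatible with \eqref{quad}. If $Z^1=0$, then $f^1$ is bounded, so $f^2$ is bounded and $Z=0$. If $Z^1\ne0$, then $c_2=0$ and $c_1=Z^2/Z^1$ is real, so $dk^1\wedge dk^2=0$ and the metric is degenerate. The argument needs only one pole, so it also covers webs with seven-branes.

\subsubsection{The triplet}

We work on an open set where $p\neq0$. Replacing $\pi$ by $-\pi$ if necessary, the first condition in \eqref{triplet} gives $p=\rho E_2$ for a non-vanishing function $\rho$. Hence $d\gamma=\rho\,e^1$. Put $t=\rho/\gamma$. The second condition, together with $d^2k=0$, becomes
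\begin{equation}
d(E_2e^2)=-d(E_1e^1)=\nu\,t\,E_2\,\Omega\,,\qquad \nu=\pm1\,.
\end{equation}
Again write $a=ue^1+ve^2$. This equation gives $n^1=v$ and $n^2=u+\nu t$, and shows that the $e^2$ component of $b$ is $\nu t$. Comparing $d(\rho E_2)$ with \eqref{frame} gives
\begin{equation}
c=\frac{e^2}{\rho}\,,\qquad a=\frac{d\rho+e^1}{\rho}\,.
\end{equation}
The equations \eqref{flat} for $dc$, $da$ and $db$ now yield, in this order,
\begin{equation}\label{v2}
u=-\frac12\Big(\frac1\rho+\nu t\Big)\,,\qquad b=2ve^1+\nu te^2\,,\qquad v_2=3v^2-\frac{\nu}{2\gamma}+\frac{\nu(\nu-1)}2t^2\,.
\end{equation}
In particular $\rho_1=-\frac32-\frac12\nu\rho t$ and $\rho_2=\rho v$. Applying \eqref{comm} to $\rho$ gives
\begin{equation}
v_1=\frac v2\Big(\frac7\rho-\nu t\Big)\,.
\end{equation}
Applying \eqref{comm} to $v$ then gives
\begin{equation}
16\,\gamma v^2=-2\nu+\nu(\nu-1)(4x+x^2)\,,\qquad x=\rho^2/\gamma>0\,.
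\end{equation}

For $\nu=1$ this contradicts $\gamma>0$. For $\nu=-1$ it reads $8\gamma v^2=1+4x+x^2$, so $v\ne0$. We differentiate it in the second direction, using $\gamma_2=0$ and $x_2=2xv$, and obtain $4\gamma v_2=2x+x^2$. On the other hand, \eqref{v2} gives $4\gamma v_2=\frac72+10x+\frac32x^2$. These two expressions differ for every $x>0$.

Therefore \eqref{triplet} has no solution on any open subset of $\Sigma$, and the $ISO(3)$ and $ISO(3)\times U(1)$ theories cannot be uplifted by the construction of \cite{MSV}. Black holes with Abelian flavor flux \cite{HHPZ,Suh2} can be uplifted by that construction precisely on the vacua \eqref{quad}.

\appendix
\section{Derivation of the uplift formula}

\subsection{The scalar fields}

The truncation ansatz assigns to the twelve scalars a positive four-plane in the span of the $J_A$, with coefficients independent of $y$. The generalized metric is the one invariant under the stabilizer of this plane, of $K$ and of $\hat K$. It has one further parameter, which is $X$. We describe it by its definite five-plane $\Pi$ in the $\mathbf{10}$, on which $Q\wedge Q<0$.

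There is a unipotent $SO(5,5)$ transformation that sends $(0,0,z^{-2}\varepsilon)$ to $K$ and fixes $\hat K$. It leaves unchanged the component $\omega$ of a generalized vector, and the component $c$ of a tensor with $b=0$. The solutions of $V\wedge V=\pm(0,0,z^{-2}\varepsilon)$ have $v=\lambda=0$, since a non-null $Spin(4,4)$ spinor has no annihilator. Thus the solutions of $V\wedge V=\pm K$ span a copy of the even forms. Likewise the complement of $K$ and $\hat K$ is a copy of the odd forms, and $Spin(4,4)$ acts on both in the standard way.

The even forms of $J_0$, $J_\Lambda$ and $\bar J$ arise from $1+\varepsilon$, $\hat\Lambda$ and $-1+\varepsilon$ by multiplying each $p$-form by $z^{1-p}$. Before this rescaling, a positive four-plane is determined by a constant metric $G$ and a constant two-form $\hat Y$. It is $e^{\hat Y}$ times the span of $1+\vol_G$ and the $G$-anti-self-dual two-forms. It is orthogonal to $-1+\varepsilon$ exactly when $\hat Y$ is $G$-self-dual and $\sqrt{\det G}+\Pf Y=1$. With $M=\sqrt{\det G}\,G^{-1}$, these conditions are \eqref{con}. They imply
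\begin{equation}\label{YY}
Y^TM^{-1}Y=(\delta^{-1}-1)M\,.
\end{equation}

The associated plane of odd forms is $e^{\hat Y}(c_1+*_Gc_1)=c_1+\iota_{Ec_1}\varepsilon$, where $E=M+Y$. The rescaling replaces $E$ by $z^{-2}E$. The five-plane $\Pi$ is spanned by this plane and by $\hat K-X^4K$, which defines $X$. Write a tensor as $(a,\ p+\iota_w\varepsilon,\ b\,\varepsilon)$. Orthogonality to $K$ and $\hat K$ means $a=-z\,y\cdot w$ and $b=0$. The elements of $\Pi$ are therefore
\begin{equation}
a=\kappa z-\frac{y\cdot Ec_1}{z}\,,\qquad p=c_1+\frac{\kappa X^4y}{z}\,,\qquad w=\frac{Ec_1}{z^2}\,,\qquad b=-\frac{\kappa X^4}{z^2}\,.
\end{equation}
Eliminating $\kappa$ and $c_1$ gives
\begin{equation}\label{graph}
w=\mathcal Ep-\frac{aX^4}{z\Delta}Ey\,,\qquad b=-\frac{X^4}{\Delta}\Big(a+\frac{y\cdot Ep}z\Big)\,,\qquad \mathcal E=\frac1{z^2}\Big(E-\frac{X^4}{\Delta}Eyy^TE\Big)\,.
\end{equation}

Now let $g$ be the internal metric, $\mathcal B$ the internal NSNS potential, and $C=C_1+C_3$ the internal RR potential, with $C_3=\iota_u\varepsilon$. In terms of these fields, $\Pi$ is obtained from the plane of tensors $(a,\ c_1+*_gc_1,\ -ae^{-2\Phi}\vol_g)$ in two steps. One first multiplies the odd form by $e^{-\mathcal B}$, and then applies the exponential of $(a,c,b)\mapsto(0,aC,\langle c,C\rangle)$. This gives $\mathcal E=\sqrt g\,g^{-1}-\tilde{\mathcal B}$ and
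\begin{equation}
w=\mathcal Ep+a(u-\mathcal EC_1)\,,\qquad b=p\cdot(u+\mathcal E^TC_1)-a\big(e^{-2\Phi}\sqrt g+C_1\cdot\mathcal EC_1\big)\,.
\end{equation}
Let $\mathcal E_s$ and $\mathcal E_a$ be the symmetric and antisymmetric parts of $\mathcal E$. Comparison with \eqref{graph} gives
\begin{equation}\label{match}
\mathcal E_sC_1=\frac{X^4}{z\Delta}Yy\,,\qquad u=\mathcal E_aC_1-\frac{X^4}{z\Delta}My\,,\qquad e^{-2\Phi}\sqrt g=\frac{X^4}{\Delta}-C_1\cdot\mathcal E_sC_1\,.
\end{equation}

The vectors $m=My$ and $n=Yy$ are orthogonal with respect to $M^{-1}$, and
\begin{equation}
z^2\mathcal E_s=M-\frac{X^4}\Delta(mm^T-nn^T)\,,\qquad z^2\mathcal E_a=Y-\frac{X^4}\Delta(nm^T-mn^T)\,.
\end{equation}
Using \eqref{YY}, we find
\begin{equation}
\sqrt g=\sqrt{\det\mathcal E_s}=\frac{\delta\tilde\Delta^{1/2}}{\mu^{5/3}\Delta}\,,\qquad \mathcal E_s^{-1}=z^2\Big(M^{-1}+\frac{X^4}{\mu^2}yy^T-\frac{X^4}{\tilde\Delta}M^{-1}nn^TM^{-1}\Big)\,.
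\end{equation}
Then $g=\sqrt g\,\mathcal E_s^{-1}$ is the internal metric in \eqref{met}. The relations $\tilde{\mathcal B}=-\mathcal E_a$ and \eqref{match} give \eqref{pots} and $e^{-2\Phi}\sqrt g=X^4/\tilde\Delta$.

Finally, the truncation ansatz fixes the factor $e^{2\mathcal W}$ multiplying $ds_6^2$ by
\begin{equation}\label{warp}
e^{4\mathcal W}e^{-2\Phi}\sqrt g\;\varepsilon=K\wedge\hat K=z^{-1}\varepsilon\,.
\end{equation}
Hence $e^{4\mathcal W}=\tilde\Delta/(zX^4)$, which completes \eqref{met}.

\subsection{The fluxes}

In the truncation ansatz, the two- and three-form field strengths of exceptional field theory are
\begin{equation}
\mathbb F=J_F-\tfrac23B\,J_0\,,\qquad \mathbb H=dB\,\hat K-X^4*_6dB\;K\,.
\end{equation}
The relative coefficient in $\mathbb H$ is fixed by its duality relation, which places its self-dual part in $\Pi$.

We use the basis $Dy^i$ and sort the fluxes by their number of external legs. The parts of $H_{(3)}-d\mathcal B$ with two and three legs are $-\lambda(\mathbb F)$ and $a(\mathbb H)$. Their sum is $d(zB)$. For the RR fluxes, consider $e^{-\mathcal B}\wedge\sum_pF_{(p)}$. Its parts with zero and one leg are those of $\mathring F+dC$. Its parts with two and three legs are
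\begin{equation}
-\omega(\mathbb F)+\Gamma_{\mathbb F}C\qquad\text{and}\qquad c(\mathbb H)-a(\mathbb H)\wedge C\,.
\end{equation}
The terms containing $C$ combine into $dC-d(zB)\wedge C$. The remaining terms give $F_{(0)}$, the term $\frac23zB$, and the first three terms of $\mathcal G$.

The part of $F_{(4)}$ with four external legs is dual to the part of $F_{(6)}$ with two. By \eqref{pots} and \eqref{con}, the internal four-form part of $e^{\mathcal B}\wedge(\omega-\Gamma_VC)$ equals
\begin{equation}
\frac{2-\delta}{\Delta}\,\varepsilon\quad\text{for }V=J_0\,,\qquad -\frac{\tilde Y_{ij}\Lambda_{ij}}{2\Delta}\,\varepsilon\quad\text{for }V=J_\Lambda\,.
\end{equation}
The ten-dimensional Hodge dual supplies the factor $e^{2\mathcal W}/\sqrt g=z^2\Delta/(\delta X^2)$. The function $\Delta$ cancels, and the result is the last term $z^2\mathsf G$ of \eqref{G4}.

\end{document}
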